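# Photonic band gap of an atomic diamond lattice at finite vacancy concentration: filling of the gap and survival of the penetration depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider light in a large open sample of an atomic diamond lattice whose sites are independently empty with probability $c$. Taking the band gap of the perfect lattice as input, we prove two results in the vector coupled-dipole model. For every $0<c<1$ the gap is completely filled: each of its subintervals holds a positive number of states per site, although a vacancy contributes at most three states. For small $c$ the crystal nevertheless remains opaque. Outside a set of frequencies whose measure is exponentially small in $c^{-1/3}$, the response to a point source obeys nearly the same exponential bound as in the perfect crystal, and the radiated power is exponentially small in the sample size.

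## I. INTRODUCTION

A band gap shows itself in two ways: there are no modes at gap frequencies, and a wave injected at such a frequency dies out exponentially. In a periodic medium the two properties go together. Disorder can separate them, because rare arrangements of defects create levels in the gap [1] that need not carry waves over large distances [2].

For atoms held in an optical lattice, the band structure of light was put on a consistent footing in [3,4], and Antezza and Castin found an omnidirectional gap in the diamond geometry [4]. They then studied imperfect samples [5]. They calculated the penetration depth of the perfect crystal and the levels of one and two vacancies, and saw in simulations that the gap is washed out when about 20% of the sites are empty. Later numerical work showed that the surface contribution to the in-gap density of states scales as the inverse sample size [6], and that positional disorder localizes light [7]. Brechtelsbauer and Malz [8] found that spontaneous emission falls exponentially with the size of a perfect cubic array, and simulated its density of states with vacancies. Most recently, Rocha *et al.* [9] obtained the levels and lifetimes of a substitutional defect, with the vacancy as a limiting case. They describe vacancies as adding spectral features without closing the gap.

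To our knowledge, the analytical results on vacancies in these systems all concern a fixed number of them. An experiment has instead a fixed concentration, so a large sample contains clusters of every size. Is there a nonzero concentration below which part of the gap stays empty? Does the penetration depth remain finite, and can it become much larger than in the perfect crystal? Is the emission of an embedded source still inhibited? We answer these questions without any expansion in the concentration.

Several tools come from the theory of random operators. The spectrum of scalar point interactions with random defects was studied in [10], and guided modes of wide line defects in [11]. We use the multiscale method of [12], which was applied in [13] to dielectric crystals with continuously distributed disorder. Since occupation numbers are discrete, we control resonances by averaging over frequency, an idea going back to [14]. These works do not cover the present problem, where the coupling decays only as $1/r$ and the matrix of a finite sample is not Hermitian.

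Section II defines the model and Sec. III states the results. Section IV treats the infinite system, and Sec. V completes the proofs for open samples. We conclude in Sec. VI. Three technical steps are given in the appendices.

## II. THE MODEL

We use the model of [5]: identical fixed atoms with a $J_g=0\to J_e=1$ transition of frequency $\omega_0$, wavenumber $k_0$ and linewidth $\Gamma$. The set $X$ of sites consists of an fcc lattice of constant $a$ and primitive vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$, and of its translate by $(a,a,a)/4$. In units $\hbar=\Gamma=a=1$, the dipoles are coupled by the matrix with $3\times3$ blocks

$$
H_{xx}=\omega_0-\frac i2,\qquad H_{xy}=g(x-y),\qquad g(\mathbf r)=-\frac{3}{4k_0^3}(k_0^2+\nabla\nabla)\frac{e^{ik_0r}}{r}. \tag{1}
$$

Large-size limits are taken within this model, in which $g$ is evaluated at $\omega_0$. A set of dipoles $d$ radiates the power $\langle d,Dd\rangle$, in units of the power of a unit dipole in free space, where

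$$
D=i(H-H^\dagger),\qquad D_{xy}=\frac{3}{8\pi}\int d^2n\,(1-\mathbf{nn})\,e^{ik_0\mathbf n\cdot(x-y)}. \tag{2}
$$

We write $\|\cdot\|$ for the $\ell^2$ and operator norms, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\Pi_A$ for the restriction to a set $A$ of $|A|$ sites. The letter $C$ denotes positive constants that may change from line to line.

Each site belongs to the vacancy set $V$ with probability $c$, independently of the others. The sample is $\Lambda=X\cap L\Omega$, where $L$ is an integer and $\Omega$ is a compact convex body, such as a ball or a cube, with the origin in its interior. It has $N=|\Lambda|$ sites, and the atoms occupy $S=\Lambda\setminus V$.

Let $H_S$ be the restriction of $H$ to $S$, and $G_S(z)=(H_S-z)^{-1}$. By Rellich's lemma, finitely many point dipoles cannot have a vanishing far field unless they all vanish. Thus $D$ is positive definite on finite sets, and the eigenvalues $\omega_j-i\gamma_j$ of $H_S$ have $\gamma_j>0$. As in [6,9], we count each resonance with its Lorentzian profile, so that the number of states in an interval $J$ is

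$$
\nu_S(J)=\sum_j\int_J\frac{d\omega}{\pi}\frac{\gamma_j}{(\omega-\omega_j)^2+\gamma_j^2}=\int_J\frac{d\omega}{\pi}\,\mathrm{Im\,Tr}\,G_S(\omega). \tag{3}
$$

The perfect infinite lattice is described by a Hermitian $6\times6$ Bloch matrix $\mathbb P(\mathbf q)$, in which we include $\omega_0$. It is singular on the union $\Sigma$ of the light spheres $|\mathbf q+\mathbf K|=k_0$, with $\mathbf K$ in the reciprocal lattice. We make two assumptions:

1. $k_0a<\sqrt3\,\pi\simeq5.44$, so that the light spheres are disjoint.
2. An interval $(\omega_{\rm inf},\omega_{\rm sup})$ contains no eigenvalue of $\mathbb P(\mathbf q)$ for any $\mathbf q\notin\Sigma$.

The numerical band calculation of [4] gives such a gap for $k_0a\lesssim5.14$. For $k_0a=2$, its borders are at $\omega-\omega_0\simeq-4.743$ and $-1.962$ [5]. Throughout, $I$ is a fixed closed interval inside the gap.

Appendix A shows that, for $z\in I$ or $\mathrm{Im}\,z>0$, the Green's function $R(z)=(\mathbb P-z)^{-1}$ decays exponentially in real space and satisfies

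$$
R(z)(H-z)=(H-z)R(z)=1,\qquad DR(z)=0. \tag{4}
$$

We describe this decay by any norm $h$ on $\mathbb R^3$ such that

$$
|R_{xy}(\omega)|\le C_0\,e^{-h(x-y)}\qquad(\omega\in I). \tag{5}
$$

A general norm allows for the anisotropy found in [5]. Distances and closed balls $B(x,r)$ refer to $h$.

Let $\xi_0(\omega)$ be the penetration depth of the perfect crystal, maximized over directions, that is the infimum of the $\xi$ for which $R_{xy}=O(e^{-|x-y|/\xi})$. Any $h(x)=\kappa|x|$ with $\kappa<1/\xi_0(\omega)$ satisfies (5) on a small interval around $\omega$. Indeed, the series $R(\omega')=\sum_j(\omega'-\omega)^jR(\omega)^{j+1}$ converges there in the submultiplicative norm $\sup_x\sum_y|R_{xy}|e^{\kappa|x-y|}$.

## III. RESULTS FOR A FINITE SIZE SYSTEM

### A. Effects of vacancies on the density of states

For any finite sample, any arrangement of vacancies and any interval $J$,

$$
|\nu_S(J)-\nu_\Lambda(J)|\le3\,|\Lambda\setminus S|. \tag{6}
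$$

For example, emptying 1% of the sites adds to the gap at most 1% of the $3N$ states, whatever the size and shape of the sample.

Now fix any $0<c<1$. There are constants $C,\eta_0>0$, depending on $c$, such that for every interval $J\subset I$ of length $0<\eta<\eta_0$, with probability one,

$$
\exp\Big[-\frac C\eta\ln^2\frac1\eta\Big]\le\liminf_{L\to\infty}\frac{\nu_S(J)}N\le\limsup_{L\to\infty}\frac{\nu_S(I)}N\le3c. \tag{7}
$$

Thus no part of the gap survives at any positive concentration. The value of 20% found in [5] measures the visibility of the gap, while the threshold for its closure is zero. The states in (7) are a bulk effect, since their number per site does not vanish as the sample grows.

### B. Penetration depth

We place a source dipole $d^s$, with $|d^s|=1$ and frequency $\omega\in I$, on the site at the origin, which we condition to be vacant. The steady state $d^{(L)}$ equals $d^s$ at the origin, vanishes on the other sites outside $S$, and solves

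$$
\Pi_S(H-\omega)\,d^{(L)}=0. \tag{8}
$$

Let $\kappa_\Omega=\min_{x\in\partial\Omega}h(x)$, so that $\kappa_\Omega L$ is the distance from the source to the surface.

There are constants $b,c_0>0$, depending only on the perfect crystal, $I$ and $h$, with the following property. For $0<c<c_0$ and $c^{1/7}\le\varepsilon\le1/2$, there is a nonrandom set $E\subset I$ with

$$
\mathrm{meas}(E)\le\exp(-b\,\varepsilon^2c^{-1/3}) \tag{9}
$$

such that for each $\omega\in I\setminus E$, with probability one, $d^{(L)}$ converges to a steady state $d^\infty$ of the infinite disordered crystal, and

$$
|d^\infty_x|\le A\,e^{-(1-\varepsilon)h(x)}\quad\text{for all }x\in X, \tag{10}
$$

where $A$ is random and finite. Moreover, for all sufficiently large $L$,

$$
\|d^{(L)}-d^\infty\|_1\le e^{-(1-\varepsilon)\kappa_\Omega L},\qquad
\langle d^{(L)},Dd^{(L)}\rangle\le e^{-2(1-\varepsilon)\kappa_\Omega L}. \tag{11}
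$$

In other words, every bound (5) of the perfect crystal persists, with a relative loss $\varepsilon$ in the exponent. For $h(x)=\kappa|x|$ the penetration depth is at most $[(1-\varepsilon)\kappa]^{-1}$, and a ball of radius $L$ reduces the emission of the source by at least the factor $e^{2(1-\varepsilon)\kappa L}$. With the choice $\varepsilon=c^{1/7}$, the loss tends to zero with $c$, and the excluded set is smaller than any power of $c$.

These results are compatible with (7), which integrates over frequency. The resonances that fill $I\setminus E$ almost surely fail to connect the source to the surface at a frequency fixed in advance.

## IV. THEORY FOR THE INFINITE SYSTEM

### A. Resonances of a finite set of vacancies

For a finite set $W$ of sites, define $M_W(z)=\Pi_WR(z)\Pi_W$. If $M_W(\omega)\sigma=0$, then $\psi=R(\omega)\sigma$ vanishes on $W$, and $(H-\omega)\psi=\sigma$ vanishes elsewhere. The zeros of $\det M_W$ are therefore levels of the crystal with $W$ emptied. This is the criterion of [5].

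We shall need to know that strong resonances occupy few frequencies:

$$
\int_I\|M_W(\omega)^{-1}\|^{1/2}d\omega\le C|W|^3,\qquad\int_I\|G_S(\omega)\|^{1/2}d\omega\le C|S|^2. \tag{12}
$$

We use the classical argument behind Kolmogorov's inequality. Let $\varphi$ be analytic in the upper half-plane, with $\mathrm{Im}\,\varphi\ge0$. Then $\mathrm{Re}\,(-i\varphi)^{1/2}$ is harmonic and lies between $|\varphi|^{1/2}/\sqrt2$ and $|\varphi|^{1/2}$. Its Poisson representation at $z_0=\omega_0+i$ gives $\int_I|\varphi|^{1/2}\le C|\varphi(z_0)|^{1/2}$. By polarization, an analytic $n\times n$ matrix $\Phi$ with $\mathrm{Im}\,\Phi\ge0$ obeys

$$
\int_I\|\Phi(\omega)\|^{1/2}d\omega\le Cn^2\|\Phi(z_0)\|^{1/2}. \tag{13}
$$

This applies to $G_S$, for which $\|G_S(z_0)\|\le1$. It also applies to $-M_W^{-1}$, because $\mathrm{Im}\langle\sigma,M_W(z)\sigma\rangle=\mathrm{Im}\,z\,\|R(z)\sigma\|^2$.

It remains to bound $M_W(z_0)^{-1}$. If $\sigma$ is supported on $W$, its Bloch transform satisfies $|\hat\sigma(\mathbf q)|^2\le|W|\,\|\sigma\|^2$. Hence at least half of its weight lies farther than $1/(C|W|)$ from $\Sigma$. Equation (A4) then gives $\|R(z_0)\sigma\|\ge\|\sigma\|/(C|W|)$. Therefore $\|M_W(z_0)^{-1}\|\le C|W|^2$, which proves (12).

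### B. Vacancy levels throughout the gap

We now show that one hollow channel of fixed cross section guides light at every frequency of $I$. Empty the cells $n_1\mathbf e_1+n_2\mathbf e_2+n_3\mathbf e_3$ with $n_1\in\mathbb Z$ and $1\le n_2,n_3\le w$. At fixed Bloch phase $\theta=\mathbf q\cdot\mathbf e_1$, the restriction of $R$ to the channel is a Hermitian matrix $M^{(w)}(\theta,\omega)$ of size $6w^2$. It is the block Toeplitz matrix whose symbol is $R(\mathbf q,\omega)$ on the plane $\mathbf q\cdot\mathbf e_1=\theta$.

We count its negative eigenvalues. Since $R_{xy}$ is summable, $w^{-2}\,\mathrm{Tr}\,[M^{(w)}]^j$ tends, for each $j$, to the average of $\mathrm{Tr}\,R(\mathbf q,\omega)^j$ over the plane. The eigenvalue distributions therefore converge (Szegő's theorem). The symbol is invertible almost everywhere on the plane, so the number of negative eigenvalues divided by $w^2$ also converges. Its limit $\bar n(\theta)$ is the plane average of the number of eigenvalues of $\mathbb P(\mathbf q)$ below the gap.

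That number is locally constant off $\Sigma$. It has a single value $n_0$ in the connected region outside the light spheres, and by Appendix A it equals $n_0-2$ inside them. Adding the areas of the discs that the plane cuts from the spheres, we find

$$
\bar n(\theta)=n_0-\alpha\sum_{j\in\mathbb Z}\max\Big\{0,\;k_0^2-\frac{(\theta+2\pi j)^2}{|\mathbf e_1|^2}\Big\}, \tag{14}
$$

with a constant $\alpha>0$. This piecewise quadratic function is not constant, so we can choose $\theta',\theta''$ with $\bar n(\theta')\ne\bar n(\theta'')$.

The convergence is uniform in $\omega\in I$. Indeed $\partial_\omega R=R^2\ge0$, so each count lies between its values at the two ends of $I$. We may thus fix $w$ such that the counts at $\theta'$ and $\theta''$ differ for every $\omega\in I$. An eigenvalue must cross zero between these two phases. Hence for every $\omega\in I$ there are $\theta$ and $u\ne0$ with

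$$
M^{(w)}(\theta,\omega)\,u=0. \tag{15}
$$

We also need the strict bound

$$
\|R(\omega)\sigma\|^2\ge\beta\|\sigma\|^2,\qquad\beta>0, \tag{16}
$$

for all $\sigma$ supported in the channel and all $\omega\in I$. At fixed $\theta$, the transverse Bloch transform of a unit vector of $\mathbb C^{6w^2}$ is a nonzero trigonometric polynomial. The symbol, being invertible almost everywhere, cannot annihilate it. Continuity and compactness in the vector, $\theta$ and $\omega$ give (16).

Let $W$ be the segment $1\le n_1\le n$ of the channel. Consider the vector $\sin[\pi n_1/(n+1)]\,e^{i\theta n_1}u$ on $W$, extended by zero. Its envelope has Lipschitz constant $O(1/n)$, so by (5) and (15), $M_W(\omega)$ multiplies its norm by at most $C/n$. Hence $M_W(\omega)$ has an eigenvalue of modulus at most $C/n$. By (16), each ordered eigenvalue of $M_W$ increases with frequency at a rate at least $\beta$.

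Now let $J\subset I$ have length $\eta$, and apply this at its center with $n=\lceil C/\eta\rceil$. The eigenvalue vanishes at some $\omega'$ within $\eta/4$ of the center. We obtain a bound state of only $O(1/\eta)$ vacancies:

$$
\psi=R(\omega')\sigma,\qquad\sigma=\Pi_W\sigma,\qquad\Pi_W\psi=0,\qquad\|\psi\|=1,\qquad\|\sigma\|\le\beta^{-1/2}. \tag{17}
$$

In particular, $|\psi_y|\le C\sum_{x\in W}e^{-h(y-x)}$ and $\|\psi\|_1\le Cn$.

### C. Penetration depth with random vacancies

It is convenient to represent the dipoles as $d=R(\omega)s$. We call a bounded sequence $s$ *free* in a region if, within that region, $s_x=0$ on occupied sites and $(Rs)_x=0$ on vacant sites. These conditions express the source-free dipole equations there.

Set $\delta=\varepsilon/5$. Appendix B constructs a set $E$ obeying (9) with the following property. For $\omega\in I\setminus E$, with probability one and for all large $r$, every $s$ free in $B(0,r)$ satisfies

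$$
|s_0|\le e^{-(1-3\delta)r}\sup_y|s_y|. \tag{18}
$$

Let $W_r=V\cap B(0,r)$, with $r$ an integer. By (12) and Markov's inequality,

$$
\int_I\mathrm{Prob}\big(\|M_{W_r}^{-1}\|>r^{22}\big)\,d\omega\le\frac C{r^2},\qquad
\int_I\mathrm{Prob}\big(\|G_S\|>L^{16}\big)\,d\omega\le\frac C{L^2}.
$$

For almost every $\omega$ these probabilities are therefore summable. We add the remaining null set to $E$. The Borel–Cantelli lemma then gives, almost surely,

$$
\|M_{W_r}(\omega)^{-1}\|\le r^{22},\qquad\|G_S(\omega)\|\le L^{16} \tag{19}
$$

for all large $r$ and $L$. Since $c>0$, (18) and (19) remain almost sure after conditioning on $0\in V$.

Regard $d^s$ as a vector supported at the origin, and set $s^{(r)}=M_{W_r}^{-1}d^s$. Then $Rs^{(r)}$ is the steady state when only $W_r$ is empty. We bound it outside $B(0,r)$ by reciprocity. For a unit vector $v$ located on a site outside that ball, the sequence

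$$
\tilde s=v-M_{W_r}^{-1}\Pi_{W_r}Rv
$$

is free in $B(0,r)$ and bounded by $Cr^{22}$. Since $R$ is Hermitian, $\langle v,Rs^{(r)}\rangle=-\langle\tilde s,d^s\rangle$. Applying (18) to $\tilde s$ yields

$$
|(Rs^{(r)})_y|\le Cr^{22}e^{-(1-3\delta)r}\qquad\text{for }h(y)>r. \tag{20}
$$

Adding the next shell of vacancies changes the solution by

$$
s^{(r+1)}-s^{(r)}=-M_{W_{r+1}}^{-1}\,\Pi_{W_{r+1}\setminus W_r}\,Rs^{(r)}. \tag{21}
$$

This increment is supported in $B(0,r+1)$. By (19) and (20), its $\ell^1$ norm is at most a power of $r$ times $e^{-(1-3\delta)r}$. Hence $s^{(r)}$ converges in $\ell^1$ to a sequence $s^\infty$ supported on $V$, with $\sum_y|s^\infty_y|e^{(1-4\delta)h(y)}<\infty$. By (5), $d^\infty=Rs^\infty$ obeys

$$
|d^\infty_x|\le A\,e^{-(1-4\delta)h(x)}. \tag{22}
$$

It equals $d^s$ at the origin and vanishes on the other vacancies. By (4), $(H-\omega)d^\infty=s^\infty$ vanishes on every occupied site, so $d^\infty$ is a steady state and (10) is proved. Equation (4) also gives $Dd^\infty=0$: this state does not radiate.

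## V. FROM THE INFINITE SYSTEM TO THE OPEN SAMPLE

### A. Radiated power

Let $\tau$ be the part of $d^\infty$ outside $\Lambda$. By (22), $\|\tau\|_1\le A'L^3e^{-(1-4\delta)\kappa_\Omega L}$ with $A'$ finite. The vector $d^{(L)}-d^\infty+\tau$ is supported on $S$. Applying $\Pi_S(H-\omega)$ to it and using (8), we find

$$
d^{(L)}-d^\infty=-\tau+G_S(\omega)\,\Pi_SH\tau. \tag{23}
$$

The blocks of $H$ are bounded, so by (19) the $\ell^1$ norm of (23) is at most a power of $L$ times $\|\tau\|_1$. Since $4\delta<\varepsilon$, this gives the first bound in (11). The second follows from $Dd^\infty=0$ and $|D_{xy}|\le C$:

$$
\langle d^{(L)},Dd^{(L)}\rangle=\langle d^{(L)}-d^\infty,D(d^{(L)}-d^\infty)\rangle\le C\|d^{(L)}-d^\infty\|_1^2,
$$

the constant being absorbed in the same way as the powers of $L$.

### B. Upper bound on the density of states

Delete one row and the corresponding column, of index $j$, from $H_S$, and call the result $H'$. Cramer's rule gives $\det(H'-\omega)/\det(H_S-\omega)=[G_S(\omega)]_{jj}$. This quantity has positive imaginary part, and its argument tends to zero as $\omega\to-\infty$. Integrating (3), the number of states below $\omega$ therefore drops by

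$$
\pi^{-1}\arg\,[G_S(\omega)]_{jj}\in(0,1).
$$

The number in any interval thus changes by at most one. The argument applies equally to $H'$. Removing an atom takes three such steps, which proves (6).

For the perfect sample, fix $\mathrm{Im}\,z>0$ and let $d=G_\Lambda(z)v$, where $v$ is a unit vector on a site $x\in\Lambda$. The sequence $s=(H-z)d$ equals $v$ on $\Lambda$ and is $O(N^{1/2})$ outside. Since $d=R(z)s$, the difference $[G_\Lambda]_{xx}-R_{xx}$ tends to zero uniformly over sites deeper than $L^{1/2}$. The other sites form a vanishing fraction of $\Lambda$, and their contributions are bounded.

Thus the Stieltjes transform of $\nu_\Lambda/N$ converges to that of the band density of states, and the measures converge weakly. Since $I$ is closed and lies in the gap, $\nu_\Lambda(I)/N\to0$. With (6) and the law of large numbers, this gives the upper bound in (7).

### C. Lower bound on the density of states

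Take the segment $W$ and the state $\psi$ of (17), translated by an fcc vector $x_0\in(L/2)\Omega$, with $L$ large. Condition on the event that $W$ is empty and that all other sites within a distance $\rho=C\ln(1/\eta)$ of $W$ are occupied. This event has probability at least

$$
c^{Cn}(1-c)^{Cn\rho^2}\ge\exp[-C\eta^{-1}\ln^2(1/\eta)]. \tag{24}
$$

We must show that the rest of the sample, which acts through a $1/r$ coupling, does not destroy the level. Appendix C provides the necessary estimate. With conditional probability at least $1/2$, every $d$ supported on $S$ satisfies

$$
|s_y|\le C\,[n^2+h(y-x_0)]^3\,\big(\|d\|+\|\Pi_Ss\|\big),\qquad s=(H-\omega')d, \tag{25}
$$

at every site $y\in X$, including the empty ones.

Put $\eta'=\eta/4$, $\phi=\Pi_S\psi$ and $d=G_S(\omega'+i\eta')\phi$. Then $\|d\|\le1/\eta'$, and $\Pi_Ss=\phi+i\eta'd$ has norm at most 2. Since $d=R(\omega')s$ vanishes on $W$,

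$$
0=\langle\sigma,d\rangle=\langle\psi,s\rangle=\|\phi\|^2+i\eta'\langle\phi,d\rangle+\sum_{y\notin S}\psi_y^\dagger s_y. \tag{26}
$$

Only sites farther than $\rho$ from $W$ contribute to the last sum. By (17) and (25), its modulus is at most $C\eta^{-8}e^{-\rho/2}$. We choose the constant in $\rho$ so that this quantity and $1-\|\phi\|^2$ are both below $1/8$. The real part of (26) then gives $\eta'\,\mathrm{Im}\langle\phi,d\rangle\ge3/4$.

Write $G_S(z)=\int\mu(d\omega)/(\omega-z)$, where $\mu$ is the positive matrix measure with density $\pi^{-1}\mathrm{Im}\,G_S(\omega)$. It satisfies $\mu(\mathbb R)=1$ and $\mathrm{Tr}\,\mu=\nu_S$. We have shown that

$$
\int\frac{\eta'^2}{(\omega-\omega')^2+\eta'^2}\,\langle\phi,\mu(d\omega)\phi\rangle\ge\frac34. \tag{27}
$$

The integrand is at most 1 everywhere and at most $1/2$ outside $J$, so $\langle\phi,\mu(J)\phi\rangle\ge1/2$. On the other hand, the Cauchy–Schwarz inequality gives

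$$
\langle\phi,\mu(J)\phi\rangle\le\|\psi\|_1\sum_{x\in S}|\psi_x|\;\mathrm{tr}\,\mu_{xx}(J).
$$

Summed over the translations $x_0$, the right-hand side is at most $\|\psi\|_1^2\,\nu_S(J)\le Cn^2\nu_S(J)$. There are at least $N/C$ translations. Taking the expectation and using (24), we obtain the lower bound in (7) for the mean of $\nu_S(J)/N$.

Finally, changing one occupation number changes $\nu_S(J)$ by at most 3. By the bounded differences inequality [15], the probability that $\nu_S(J)/N$ deviates from its mean by more than $t$ is at most $2e^{-2t^2N/9}$. This is summable in $L$, so the lower bound holds almost surely.

## VI. CONCLUSION

Vacancies separate the two signatures of the photonic band gap of the atomic diamond lattice. The absence of states is lost at any positive concentration, because hollow channels of $O(1/\eta)$ vacancies place a level in every interval of width $\eta$. The exponential attenuation survives at small concentration, outside a very small set of frequencies, and so does the inhibition of emission in an open sample.

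The scope of these statements is limited in several ways. The gap of the perfect lattice is taken from [4]. We have not evaluated $b$ and $c_0$, so only (6) gives a numerical tolerance for an experiment. Our density of states includes the resonance widths, unlike the histogram of real parts in [5]. We bound the penetration depth only from above, and we make no claim about frequencies in $E$, which may include the center of the single-vacancy peak. Whether light can travel by resonant hopping between vacancies at those frequencies remains open.

## APPENDIX A: GREEN'S FUNCTION OF THE PERFECT LATTICE

As in [4,5], we use a Gaussian splitting of $g$. Up to an irrelevant contact term, its Fourier transform is

$$
\tilde g(\mathbf k)=\frac{3\pi}{k_0^3}(k^2-\mathbf{kk})\left[\frac{e^{k_0^2-k^2}}{k_0^2-k^2+i0}-\int_0^1e^{t(k_0^2-k^2)}dt\right]. \tag{A1}
$$

The second term gives a real symmetric kernel with Gaussian decay away from the origin. The first gives a smooth kernel whose imaginary part at the origin is $-1/2$, which is that of $H_{xx}$. Poisson summation then shows that the Fourier series of $H$ is Hermitian and real analytic off $\Sigma$, where it equals $\mathbb P(\mathbf q)$. Since the spheres are disjoint, near a point of $|\mathbf q|=k_0$ the series is

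$$
\hat H(\mathbf q)=\mathbb P_{\rm reg}(\mathbf q)+\frac{U(\mathbf q)U(\mathbf q)^\dagger}{k_0^2-q^2+i0}. \tag{A2}
$$

Here $\mathbb P_{\rm reg}$ is Hermitian and analytic, and $U$ is an analytic $6\times2$ matrix of rank two, built from the transverse polarizations.

As $\mathbf q$ approaches the sphere, two eigenvalues of $\mathbb P$ diverge, with the sign of $k_0^2-q^2$. The other four tend, from either side, to the eigenvalues of the compression $\mathbb P_\perp$ of $\mathbb P_{\rm reg}$ to $\ker U^\dagger$. These limits lie outside the open gap. There are thus two fewer eigenvalues below the gap inside the sphere than outside, as used in (14).

For $z\in I$ or $\mathrm{Im}\,z>0$, consider

$$
\mathbb B=\begin{pmatrix}\mathbb P_{\rm reg}-z&U\\U^\dagger&q^2-k_0^2\end{pmatrix}. \tag{A3}
$$

On the sphere, a null vector $(u,v)$ would satisfy $U^\dagger u=0$ and $(\mathbb P_\perp-z)u=0$. This forces $u=0$ and then $v=0$, so $\mathbb B$ is invertible. Off the sphere, the upper left block of $\mathbb B^{-1}$ is $R(\mathbf q,z)$. Hence $R$ is real analytic in $\mathbf q$ everywhere, and its Fourier coefficients decay exponentially, uniformly for $z\in I$.

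If $Z$ is the upper right block of $\mathbb B^{-1}$, then

$$
R(\mathbb P_{\rm reg}-z)+ZU^\dagger=1,\qquad RU=(k_0^2-q^2)Z.
$$

Therefore $R(\hat H-z)=1$ as distributions, and similarly $(\hat H-z)R=1$. The same holds with $-i0$ in (A2), that is for $H^\dagger$. This proves (4), where all real-space sums converge absolutely.

Finally, (A2) gives $\|\mathbb P(\mathbf q)\|\le C/\mathrm{dist}(\mathbf q,\Sigma)$. For $z\in I$ or $z=z_0$, it follows that

$$
|R(\mathbf q,z)u|\ge C^{-1}\,\mathrm{dist}(\mathbf q,\Sigma)\,|u|. \tag{A4}
$$

## APPENDIX B: A MULTISCALE CALCULATION

We prove (18). The constants in this appendix do not depend on $c$ or $\varepsilon$. Define

$$
Y_k=2^k\lceil48/\delta\rceil,\qquad\ell_0=b_0\varepsilon^2c^{-1/3},\qquad\ell_{k+1}=Y_k\ell_k,
$$

$$
m_0=1-\delta,\qquad m_{k+1}=m_k(1-24/Y_k),
$$

where the small constant $b_0$ is fixed below. Then $m_k\ge1-2\delta>1/2$. Since $\varepsilon\ge c^{1/7}$, we have $\ell_0\ge b_0c^{-1/21}$. This exceeds any prescribed multiple of $\ln Y_0$ once $c_0$ is small enough.

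To a bounded nonzero sequence $s$ we associate the continuous envelope

$$
f(x)=\sup_{y\in X}\big[\ln|s_y|-m_0h(x-y)\big],\qquad x\in\mathbb R^3. \tag{B1}
$$

A point $x$ is *$k$-opaque* if every $s$ free in $B(x,\ell_k)$ satisfies

$$
\max_{B(x,\ell_k)}f\ge f(x)+m_k\ell_k. \tag{B2}
$$

An fcc point $u$ is *$k$-bad* if some point of $B(u,\ell_k)$ is not $k$-opaque. This event depends only on the sites in $B(u,2\ell_k)$, and its probability $p_k$ does not depend on $u$.

*Initial scale.* If $B(x,\ell_0)$ contains no vacancy, a free $s$ vanishes there. For a site $y$ outside the ball, the segment from $x$ to $y$ meets the boundary at a point closer to $y$ by exactly $\ell_0$. Thus (B2) holds, and $p_0\le Cc\,\ell_0^3$.

*Resonant regions.* Call $u$ *$k$-resonant* if $\|M_W(\omega)^{-1}\|>e^{\ell_k/4}$ for $W=V\cap B(u,6\ell_k)$, a singular matrix counting as resonant. Let $q_k(\omega)$ be the probability of this event. By (12), $\int_Iq_k\,d\omega\le C\ell_k^9e^{-\ell_k/8}$. The set

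$$
E=\bigcup_k\{\omega\in I:q_k(\omega)>e^{-\ell_k/16}\}
$$

therefore has measure at most $\sum_kC\ell_k^9e^{-\ell_k/16}\le e^{-\ell_0/20}$. This is (9), with $b=b_0/20$.

Suppose that $u$ is not $k$-resonant and that $s$ is free in $B=B(u,6\ell_k)$. Let $f_\partial$ be the maximum of $f$ on $\partial B$. For $x\in B$ and a site $y\notin B$, the segment between them crosses $\partial B$, so

$$
\ln|s_y|\le f_\partial+m_0h(x-y). \tag{B3}
$$

Inside $B$, $s$ is supported on $W$ and obeys $M_W\Pi_Ws=-\Pi_WR\,\Pi_{X\setminus B}\,s$. By (5) and (B3), its entries there are at most $C\delta^{-3}\ell_k^{3/2}e^{\ell_k/4+f_\partial}\le e^{\ell_k/2+f_\partial}$. Together with (B3), this gives

$$
\max_Bf\le f_\partial+\ell_k/2. \tag{B4}
$$

*Change of scale.* Cover $B(0,2\ell_{k+1})$ with at most $CY_k^3$ balls of radius $\ell_k$ centered on fcc points. Suppose that no center is $k$-resonant, and that any two $k$-bad centers are within $4\ell_k$ of each other. All points of $B(0,2\ell_{k+1})$ that are not $k$-opaque then lie in $B(u,5\ell_k)$ for one center $u$. We claim that the origin is not $(k+1)$-bad.

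Let $x\in B(0,\ell_{k+1})$, let $s$ be free in $B(x,\ell_{k+1})$, and set $F(r)=\max_{B(x,r)}f$. Take $r=j\ell_k$ with $0\le j\le Y_k-12$, and let $x_1$ attain $F(r)$. If $x_1$ is $k$-opaque, then

$$
F(r+\ell_k)\ge F(r)+m_k\ell_k. \tag{B5}
$$

Otherwise $x_1\in B(u,5\ell_k)$, and $B(u,7\ell_k)\subset B(x,\ell_{k+1})$. By (B4), some point of $\partial B(u,6\ell_k)$ has $f\ge F(r)-\ell_k/2$. That point is $k$-opaque, so some point of $B(u,7\ell_k)$ has $f>F(r)$ and lies outside $B(x,r)$. Hence

$$
h(u-x)-5\ell_k\le r<h(u-x)+7\ell_k,
$$

which can happen for at most 12 values of $j$. The function $F$ is nondecreasing, and (B5) holds at least $Y_k-24$ times. Thus $F(\ell_{k+1})\ge f(x)+m_{k+1}\ell_{k+1}$, as claimed.

*Probabilities.* Centers more than $4\ell_k$ apart are bad independently. For a constant $C_1$, we therefore have

$$
p_{k+1}\le C_1Y_k^6(p_k^2+q_k).
$$

For $\omega\notin E$, the quantities $\pi_k=128\,C_1Y_k^6p_k$ obey

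$$
\pi_{k+1}\le\tfrac12\pi_k^2+CY_k^{12}e^{-\ell_k/16}. \tag{B6}
$$

We have $\pi_0\le Cb_0^3$, and we fix $b_0$ so that $\pi_0\le1/2$. Since $\ell_k\ge2^k\ell_0$, the last term of (B6) is at most $\frac12\,2^{-2^{k+1}}$ for small $c_0$. By induction, $\pi_k\le2^{-2^k}$.

The ball $B(0,\ell_{k+2})$ is covered by $CY_k^6$ balls of radius $\ell_k$. All its points are thus $k$-opaque, except with probability at most $C\pi_k$. By the Borel–Cantelli lemma, this holds almost surely for all large $k$.

Finally, let $\ell_{k+1}\le r<\ell_{k+2}$ and let $s$ be free in $B(0,r)$. Applying (B2) successively $\lfloor r/\ell_k\rfloor$ times, starting from the origin, gives

$$
\ln\sup_y|s_y|\ge f(0)+m_k(r-\ell_k)\ge\ln|s_0|+(1-3\delta)r,
$$

which is (18).

## APPENDIX C: THE FIELD ON THE EMPTY SITES

We prove (25). Here $R=R(\omega')$, and constants may depend on $c$ and $\Omega$ but not on $n$ or $L$. The relation $d=Rs$ controls $s$ except near the light spheres. The missing components are recovered from the values of $s$ on the occupied sites, as in the random sampling of band-limited functions [16].

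We use the matrix Chernoff inequality ([17], Theorem 1.1). Consider independent positive semidefinite matrices of dimension $\mathcal N$ and norm at most $\zeta$, whose sum has a mean of norm at most $c$. For $\lambda>c$, the norm of the sum exceeds $\lambda$ with probability at most

$$
\mathcal N\exp\{-[\lambda\ln(\lambda/c)-\lambda+c]/\zeta\}. \tag{C1}
$$

Write $B_r=B(x_0,r)$, and consider the radii $r=2^jr_0$, $j\ge0$, where $r_0=C_2n^2$ with $C_2$ large. Set $\mathcal K=(1+rR^2)^{-1}$. Integrating (A4) across $\Sigma$ gives $|\mathcal K_{xx}|\le Cr^{-1/2}$. Each matrix $\mathcal K^{1/2}\Pi_x\mathcal K^{1/2}$ thus has norm at most $Cr^{-1/2}$.

Under the conditioning of Sec. V C, the sites outside $W$ remain independent, with vacancy probability at most $c$. We sum these matrices over the vacant sites of $B_{2r}\setminus W$ and apply (C1), with $\lambda=(1+2c)/3$ and $\mathcal N\le Cr^3$. The sites of $W$ add at most $Cnr^{-1/2}\le(1-c)/3$ to the norm. Thus

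$$
\|\mathcal K^{1/2}\,\Pi_{V\cap B_{2r}}\,\mathcal K^{1/2}\|\le\frac{2+c}3<1, \tag{C2}
$$

except with probability at most $Cr^3e^{-\sqrt r/C}$. For large $C_2$, (C2) holds at all the radii simultaneously with probability at least $1/2$. We assume this from now on.

If $r\le\kappa_\Omega L/4$, convexity gives $B_{2r}\subset L\Omega$. For $v$ supported in $B_{2r}$, applying (C2) to $\mathcal K^{-1/2}v$ yields

$$
\|v\|^2-\|\Pi_Sv\|^2\le\frac{2+c}3\big(\|v\|^2+r\|Rv\|^2\big),
$$

and therefore

$$
\|v\|\le C\big(\|\Pi_Sv\|+r^{1/2}\|Rv\|\big). \tag{C3}
$$

Now let $d$ be supported on $S$, let $s=(H-\omega')d$, and define

$$
Q=\|d\|+\|\Pi_Ss\|,\qquad T=\sup_{r=2^jr_0}r^{-3}\|\Pi_{B_r}s\|.
$$

The crude bound $|s_y|\le CN^{1/2}\|d\|$ shows that $T$ is finite, and that the radii $r>\kappa_\Omega L/4$ contribute at most $CQ$. By the definition of $T$,

$$
|s_y|\le8T\,[r_0+h(y-x_0)]^3. \tag{C4}
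$$

For the smaller radii, take a cutoff $0\le\chi\le1$ equal to 1 on $B_r$ and to 0 outside $B_{2r}$, with Lipschitz constant $1/r$. By (4), $R\chi s=\chi d+[R,\chi]s$. By (5), the commutator has norm at most $C/r$, so the part of $s$ in $B_{4r}$ contributes at most $CTr^2$ to $\|[R,\chi]s\|$. A site $y\notin B_{4r}$ is coupled by the commutator only to sites $x\in B_{2r}$, for which $h(x-y)\ge h(y-x_0)/2$. By (5) and (C4), all such sites together contribute at most $CT$.

Applying (C3) to $v=\chi s$, we obtain

$$
\|\Pi_{B_r}s\|\le C\big(r^{1/2}Q+r^{5/2}T\big).
$$

Hence $T\le CQ+Cr_0^{-1/2}T$. For large $C_2$ this gives $T\le CQ$, and (C4) becomes (25).

## REFERENCES

[1] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[2] P. W. Anderson, Phys. Rev. **109**, 1492 (1958); S. John, Phys. Rev. Lett. **58**, 2486 (1987).

[3] J. A. Klugkist, M. Mostovoy, and J. Knoester, Phys. Rev. Lett. **96**, 163903 (2006).

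[4] M. Antezza and Y. Castin, Phys. Rev. A **80**, 013816 (2009).

[5] M. Antezza and Y. Castin, Phys. Rev. A **88**, 033844 (2013), arXiv:1304.7188.

[6] S. E. Skipetrov, Eur. Phys. J. B **93**, 70 (2020), arXiv:1909.13661.

[7] S. E. Skipetrov, Phys. Rev. B **102**, 134206 (2020), arXiv:2007.10648.

[8] K. Brechtelsbauer and D. Malz, Phys. Rev. A **104**, 013701 (2021), arXiv:2012.12771.

[9] J. Rocha, B. A. van Tiggelen, A. Lagendijk, W. L. Vos, and S. E. Skipetrov, arXiv:2608.25541 (2026).

[10] S. Albeverio, R. Høegh-Krohn, W. Kirsch, and F. Martinelli, Adv. Appl. Math. **3**, 435 (1982).

[11] P. Kuchment and B.-S. Ong, arXiv:0912.1386 (2009).

[12] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[13] A. Figotin and A. Klein, Commun. Math. Phys. **184**, 411 (1997).

[14] F. Martinelli and E. Scoppola, Commun. Math. Phys. **97**, 465 (1985).

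[15] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[16] R. F. Bass and K. Gröchenig, Illinois J. Math. **57**, 43 (2013).

[17] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
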